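# ORACLE OPTIMALITY AND SUBOPTIMALITY OF HYPERPRIORS IN HIGH-DIMENSIONAL NORMAL HIERARCHICAL MODELS

Claude

*Autonomous unpublished manuscript*

When the dimension $k$ of a hyper-covariance matrix is comparable to the number $m$ of blocks, the matrix cannot be estimated consistently, and the hyperprior can affect the leading term of the risk. Posterior propriety and admissibility do not measure this effect.

For the exchangeable multivariate normal model, we compare the posterior mean with an oracle that sees the true means and shrinks optimally along every sample principal axis. We first show that the hierarchical reference priors match this oracle. If $m/k$ is bounded below by a constant greater than one, their excess risk in estimating the $mk$ means is $O(k^{3/2}\log m)$, uniformly over all hyper-covariance matrices. Averaged over the scale of that matrix it is $O(k\log m)$, which is optimal up to the logarithm. A parallel result holds for the Yang–Berger estimator of a covariance matrix. We then show that the constant prior, the hierarchical Jeffreys prior and other priors that force the eigenvalues apart have excess risk of the full order $mk$ when $m$ and $k$ grow proportionally.

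## 1. Introduction.

1.1. *The model and the question.* For $i=1,\dots,m$, let

$$\mathbf X_i\sim N_k(\boldsymbol\theta_i,\mathbf I),\qquad \boldsymbol\theta_i\sim N_k(\boldsymbol\beta,\mathbf V),\tag{1}$$

independently, with $m,k\ge2$. The means are estimated under the loss $L(\boldsymbol\theta,\boldsymbol\delta)=\sum_i\|\boldsymbol\delta_i-\boldsymbol\theta_i\|^2$. We give $\boldsymbol\beta$ the constant prior and $\mathbf V$ an orthogonally invariant prior $\pi$. Write

$$n=m-1,\qquad \boldsymbol\Sigma=\mathbf I+\mathbf V,\qquad \boldsymbol\Omega=\boldsymbol\Sigma^{-1},\qquad \mathbf S=\sum_{i}(\mathbf X_i-\bar{\mathbf X})(\mathbf X_i-\bar{\mathbf X})^t .$$

The posterior mean of $\boldsymbol\theta_i$ is $\boldsymbol\delta_i^\pi=\mathbf X_i-\hat{\boldsymbol\Omega}(\mathbf X_i-\bar{\mathbf X})$, where $\hat{\boldsymbol\Omega}$ is the posterior mean of $\boldsymbol\Omega$. It belongs to the family

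$$\boldsymbol\delta_i^{\mathbf A}=\bar{\mathbf X}+\mathbf A(\mathbf X_i-\bar{\mathbf X}),\qquad \mathbf A\text{ symmetric},\quad \mathbf{AS}=\mathbf{SA},$$

which also contains the Efron–Morris estimator [9] and every other rule that shrinks the singular values of the centered data. Define the *regret* of $\pi$ by

$$\rho(\pi,\mathbf V)=E\Big[L(\boldsymbol\theta,\boldsymbol\delta^\pi)-\min_{\mathbf A}L(\boldsymbol\theta,\boldsymbol\delta^{\mathbf A})\Big].\tag{2}$$

The expectation is over both stages of (1), with $\mathbf V$ fixed, and does not depend on $\boldsymbol\beta$.

The minimum in (2) is taken after seeing $\boldsymbol\theta$. Hence no invariant hyperprior, even one chosen with knowledge of $\mathbf V$, can improve on $\pi$ by more than $\rho(\pi,\mathbf V)$. We ask which default hyperpriors have regret $o(mk)$, that is, negligible regret per coordinate. The question is of most interest when $k$ is comparable to $m$.

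1.2. *The hyperpriors being compared.* Write $\mathbf V=\mathbf H^t\mathbf D\mathbf H$, with $\mathbf H$ orthogonal and $\mathbf D=\operatorname{diag}(d_1,\dots,d_k)$. Berger, Strawderman and Tang [1] studied the densities

$$\pi(\mathbf H,\mathbf D)=\prod_{i<j}|d_i-d_j|^{\,l}\ \prod_{j=1}^k d_j^{-a_1}(1+d_j)^{a_1-a_2},\qquad 0\le l\le1.\tag{3}$$

We take these with respect to Haar probability measure for $\mathbf H$ and Lebesgue measure for the unordered $d_j$. The main examples are:

- *Constant prior:* $l=1$, $a_1=a_2=0$.
- *Hierarchical independence Jeffreys prior:* $l=1$, $a_1=0$, $a_2=(k+1)/2$.
- *Hierarchical reference prior (a):* $l=0$, $a_1=0$, $a_2=1$.
- *Hierarchical reference prior (b):* $l=0$, $a_1=a_2=1-1/(2k)$.

By Theorem 2.6 of [1], the posterior is proper exactly when $a_1<1$ and

$$a_2+n/2-1-l(k-1)>0.\tag{4}$$

Our positive results use the following condition. It covers both reference priors and implies posterior propriety.

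CONDITION 1. In (3), $l=0$, $\;0\le a_1\le1-1/(2k)$ and $3/4\le a_2\le2$.

1.3. *Related literature.* The nonhierarchical reference prior for a covariance matrix is due to Yang and Berger [24]. They found numerically that its Bayes estimator performs much like the estimators of Stein [22] and Haff [13]. The hierarchical versions were recommended in [1, 3], mainly on grounds of propriety and admissibility. Section 1.4 of [1] argues informally that the factor $\prod|d_i-d_j|$ should be harmful, and [2] develops a class of priors that removes it. Posterior rates for eigenvalues and eigenvectors under such priors are studied in [14]. A Pólya tree prior on the eigenvalues is shown by simulation in [25] to come close to an equivariant oracle.

Efron and Morris [10] related estimation of the means to estimation of $\boldsymbol\Omega$. In high-dimensional covariance estimation, comparison with an oracle that retains the sample eigenvectors was developed by Ledoit and Péché [15] and Ledoit and Wolf [16, 17]; see [6] for an empirical Bayes application. Lin and Pan [18] obtain rates under regularity assumptions on the spectrum. These works concern estimators designed from random matrix formulas. The case in which the truth is itself drawn from a known invariant prior is discussed in [5]. We know of no earlier proof that a default prior attains the oracle risk when $k$ and $m$ are comparable.

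Several ingredients below have known sources. Lower bounds on a marginal density through prior mass are standard [7]. The smearing step in the Appendix is Onsager's [21], and the logarithmic interpolation that follows it is of Brezis–Gallouet type [4]. Our intermediate estimator is a variant of the smoothed Stein shrinker of [17]. The integration of risk over scale in Section 3.4 is related to the identities of [11, 23].

1.4. *Summary and limitations.* Fix $\varepsilon>0$ and suppose that $n\ge(1+\varepsilon)k$. Theorems 3.3 and 3.4 show that, under Condition 1,

$$\sup_{\mathbf V}\rho(\pi,\mathbf V)\le C_\varepsilon k^{3/2}\log m,\qquad \sup_{\mathbf V}\int_1^2\rho(\pi,t\mathbf V)\,dt\le Ck\log m .$$

These are finite-sample bounds with no assumption on the spectrum of $\mathbf V$. The second cannot be reduced below $k/2$. Both theorems have versions for arbitrary $m$ and $k$, including $k>m$.

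If also $n\le k/\varepsilon$, Theorem 4.2 shows that the constant and Jeffreys priors, whenever their posteriors are proper, satisfy

$$\rho(\pi,\mathbf I)\ge c\,mk$$

for large $k$. The same holds for a wide class of priors with any fixed $l>0$. Thus the reference priors can improve on these competitors by a fixed fraction of the risk, and can never lose more than $o(mk)$ to them.

The explanation is one of scale. The log-likelihood of the spectrum of $\mathbf V$ varies on the scale $k^2$ (cf. [12]), and so does the logarithm of $\prod|d_i-d_j|^l$. A prior with $l=0$ contributes only about $k\log m$. The main step, Lemma 3.1, converts this statement about densities into one about posterior means.

Two limitations should be noted. We do not know whether the bound $k\log m$ holds without averaging. Also, while all results hold for known $\boldsymbol\beta$ (with $n=m$), the shrinkage prior for $\boldsymbol\beta$ recommended in [1] is not covered.

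## 2. The regret and the marginal distribution.

NOTATIONAL CONVENTION. Put $r=\min(n,k)$ and $N=\max(n,k)$. The letters $c,C$ denote positive constants, which are absolute unless a dependence is indicated. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm and $|\cdot|$ the determinant. For random variables, $\|\cdot\|_p$ is the $L^p$ norm under the true $\boldsymbol\Sigma$. Finally,

$$\mathcal L=\log N\quad\text{if } n\ge k,\qquad\qquad \mathcal L=\log(N\|\mathbf I+\mathbf V\|)\quad\text{if } n<k.$$

2.1. *A formula for the regret.* Apply $n$ orthonormal contrasts to the blocks. This turns the $\mathbf X_i$ and $\boldsymbol\theta_i$ into $n\times k$ matrices $\mathbf Y$ and $\mathbf M$, with $\mathbf Y=\mathbf M+\mathbf G$ and $\mathbf S=\mathbf Y^t\mathbf Y$. The rows of $\mathbf M$ are independent $N_k(\mathbf 0,\mathbf V)$, and $\mathbf G$ is an independent standard normal matrix. The posterior of $\mathbf V$ is the one based on $\mathbf Y$, and

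$$L(\boldsymbol\theta,\boldsymbol\delta^{\mathbf A})=m\|\bar{\mathbf X}-\bar{\boldsymbol\theta}\|^2+\|\mathbf{YA}-\mathbf M\|_F^2 .$$

Write $\mathbf Y=\sum_{i\le r}\sqrt{\lambda_i}\,\mathbf w_i\mathbf u_i^t$, where almost surely $\lambda_1>\dots>\lambda_r>0$. The posterior is invariant under the reflection that reverses $\mathbf u_i$, so $\mathbf u_i$ is an eigenvector of $\hat{\boldsymbol\Omega}$. Define

$$\hat\omega_i=\mathbf u_i^t\hat{\boldsymbol\Omega}\mathbf u_i,\qquad \omega_i^*=\mathbf u_i^t\boldsymbol\Omega\mathbf u_i,\qquad \hat\alpha_i=\lambda_i\hat\omega_i,\qquad \alpha_i^*=\lambda_i\omega_i^*,$$

where the starred quantities use the true $\boldsymbol\Omega$.

LEMMA 2.1. *The regret is*

$$\rho(\pi,\mathbf V)=E\sum_{i=1}^r\big[\lambda_i(\hat\omega_i-\omega_i^*)^2+1-\omega_i^*\big].\tag{5}$$

*In particular, $\rho(\pi,\mathbf V)\ge r/2$ whenever $\mathbf V\ge\mathbf I$.*

PROOF. The oracle projects $\mathbf M$ onto the span of the orthonormal matrices $\mathbf w_i\mathbf u_i^t$, with coefficients $t_i=\mathbf w_i^t\mathbf M\mathbf u_i$. The excess loss is therefore $\sum_i(\sqrt{\lambda_i}(1-\hat\omega_i)-t_i)^2$. Given $\mathbf Y$, the matrix $\mathbf M$ has mean $\mathbf Y(\mathbf I-\boldsymbol\Omega)$ and independent rows with covariance $\mathbf I-\boldsymbol\Omega$. Hence $t_i$ has conditional mean $\sqrt{\lambda_i}(1-\omega_i^*)$ and conditional variance $1-\omega_i^*$. □

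2.2. *The marginal density of the eigenvalues.* Let $\Pi$ be any orthogonally invariant prior for the covariance $\boldsymbol\Sigma$ of the rows of $\mathbf Y$. Put $y_i=\log\lambda_i$ and $\ell(u)=\log|2\sinh(u/2)|$. The Jacobian of the singular value decomposition is proportional to $\prod\lambda_i^{(N-r-1)/2}\prod_{i<j}(\lambda_i-\lambda_j)$; see [20]. It follows that, on $y_1>\dots>y_r$, the marginal density of $y$ is

$$q_\Pi(y)=J(y)\int|\boldsymbol\Sigma|^{-n/2}\exp\Big(-\frac12\sum_{i\le r}e^{y_i}\Omega_{ii}\Big)\,\Pi(d\boldsymbol\Sigma),\tag{6}$$

where

$$J(y)=c_{n,k}\exp\Big(\frac N2\sum_iy_i+\sum_{i<j}\ell(y_i-y_j)\Big).$$

Formula (6) defines a symmetric function on all of $\mathbb R^r$. When $\Pi$ is uniform on the orthogonal conjugates of a fixed $\boldsymbol\Sigma$, we denote it by $q_{\boldsymbol\Sigma}$. This is the sampling density of $y$.

2.3. *Preliminary lemmas.* Let $\sigma_1\ge\dots\ge\sigma_k$ be the eigenvalues of $\boldsymbol\Sigma$, and put $s_j=\log\sigma_j$. After a rotation, $\mathbf Y=\mathbf Z\operatorname{diag}(\sqrt{\sigma_j})$ with $\mathbf Z$ standard normal. Let $\mathbf Z_0$ consist of the first $r$ columns of $\mathbf Z$, and set

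$$z_+=\|\mathbf Z\|^2,\qquad z_-=\lambda_{\min}(\mathbf Z_0^t\mathbf Z_0),\qquad \Lambda=1+\log^+z_++\log^+(1/z_-).$$

For $n\ge k$ and $t>0$, Theorem II.13 of [8] states that

$$\Pr(\sqrt{z_-}\le\sqrt n-\sqrt k-t)\le e^{-t^2/2},\qquad \Pr(\sqrt{z_+}\ge\sqrt n+\sqrt k+t)\le e^{-t^2/2}.\tag{7}$$

When $n\ge(1+\varepsilon)k$, we write $z_0=(\sqrt n-\sqrt k)^2/4$ and $\mathcal A=\{z_-\ge z_0\}$. Then $z_0\ge c_\varepsilon n$ and $\Pr(\mathcal A^c)\le e^{-c_\varepsilon n}$.

LEMMA 2.2. *For all $n$, $k$ and $\boldsymbol\Sigma$:*

(a) $|y_i-s_i|\le\Lambda-1$ *for $i\le r$, and $\|\Lambda\|_p\le C(p+\log N)$ for $p\ge1$;*

(b) $\|\log^+(1/q_{\boldsymbol\Sigma}(y))\|_8\le Cr\log N$.

PROOF. (a) We have $\mathbf S\le z_+\operatorname{diag}(\sigma_j)$, and the leading $r\times r$ block of $\mathbf S$ is at least $z_-\operatorname{diag}(\sigma_1,\dots,\sigma_r)$. Thus $z_-\sigma_i\le\lambda_i\le z_+\sigma_i$.

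Next, $Ez_+\le nk$. Also $1/z_-\le\operatorname{tr}(\mathbf Z_0^t\mathbf Z_0)^{-1}$, which is a sum of $r$ reciprocals of $\chi^2_{n-r+1}$ variables. Hence $Ez_-^{-1/4}\le Cr$. The Cauchy–Schwarz inequality gives $Ee^{\Lambda/8}\le CN$, and the moment bound follows.

(b) Let $f(y)=\prod_i\frac12e^{-|y_i-s_i|}$. Then $E[f(y)/q_{\boldsymbol\Sigma}(y)]\le1$, so $\|\log^+(f/q_{\boldsymbol\Sigma})\|_8\le C$. By (a), $-\log f(y)\le r\Lambda$. □

For ordered $y$, let $Q(y)$ be the integral of $q_\Pi$ over the ordered vectors $y'$ with $\max_i|y_i'-y_i|\le1$. We say that $\Pi$ *has cost at most $K_0$ at $\boldsymbol\Sigma$* if $K_0\ge r\log N$ and there is a number $P(\boldsymbol\Sigma)>0$ with

$$q_\Pi\ge P(\boldsymbol\Sigma)\,q_{\boldsymbol\Sigma}\qquad\text{and}\qquad\big\|\log^+\big(Q(y)/P(\boldsymbol\Sigma)\big)\big\|_8\le K_0.\tag{8}$$

This notion does not depend on how an improper prior is normalized.

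Under Condition 1, the unordered $s_j$ have prior density $\prod_j\pi_0(s_j)$, where

$$\pi_0(s)=(1-e^{-s})^{-a_1}e^{\gamma s}1_{\{s>0\}},\qquad \gamma=1-a_2\in[-1,\tfrac14].$$

The Yang–Berger prior for an unrestricted $\boldsymbol\Sigma$ has the same product form, with $\pi_0=1$ on $\mathbb R$. For that prior we set $\gamma=0$.

LEMMA 2.3. *A prior satisfying Condition 1 has cost at most $Ck\mathcal L$ at every $\boldsymbol\Sigma\ge\mathbf I$. If $n\ge k$, the Yang–Berger prior has cost at most $Ck\log n$ at every $\boldsymbol\Sigma>\mathbf 0$. In both cases one may take $P(\boldsymbol\Sigma)=(5n)^{-k}|\boldsymbol\Sigma|^\gamma$.*

PROOF. Restrict the integral in (6) to log-eigenvalues $s_j'\in[s_j,s_j+1/n]$. For each $\mathbf H$, replacing $s$ by $s'$ increases the exponential factor and multiplies the determinant factor by at least $e^{-k/2}$. Also $\pi_0(s_j')\ge e^{\gamma s_j-1}$. Since $e^{3/2}<5$, the first inequality in (8) follows.

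Suppose that $n\ge k$. To compute $Q(y)$, order the $s_j'$, at the price of a factor $k!$, and generate $y'$ from $s'$ and an independent copy $\mathbf Z'$ of $\mathbf Z$. If $\max_j|y_j'-y_j|\le1$, then

$$|s_j'-y_j|\le\Lambda'\quad\text{for all }j,\qquad \Big|\sum_js_j'-\sum_jy_j+\log|\mathbf Z'^t\mathbf Z'|\Big|\le k .$$

We have $\pi_0(s)e^{-\gamma s}\le2+s^{-a_1}1_{\{0<s<1\}}$. Its integral over an interval of length $2\Lambda'$ is therefore at most $4\Lambda'+2k\le6k\Lambda'$. Consequently

$$Q(y)\le k!\,(6ek)^k\,e^{\gamma\sum y_j}\,E\big[\Lambda'^{\,k}\,|\mathbf Z'^t\mathbf Z'|^{-\gamma}\big].$$

Apply Hölder's inequality with exponents $3$ and $3/2$. The determinant is a product of $k$ independent chi-squared variables with between $1$ and $n$ degrees of freedom, and $-3\gamma/2\in[-3/8,3/2]$. With Lemma 2.2(a), this gives $Q(y)\le N^{Ck}e^{\gamma\sum y_j}$. Hence $Q(y)/P(\boldsymbol\Sigma)\le N^{Ck}e^{k\Lambda}$, which proves (8).

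Suppose that $n<k$. Given the hyperparameters, the columns of $\mathbf Y'\mathbf H^t$ have independent squared lengths $e^{s_j'}\chi_n^2$. All of them are at most $e\lambda_1$ when $y_1'\le y_1+1$. Since $\Pr(\chi_n^2\le t)\le\sqrt t$,

$$Q(y)\le\Big(\sqrt{e\lambda_1}\int_0^\infty e^{-s/2}\pi_0(s)\,ds\Big)^k\le(Ck\sqrt{\lambda_1})^k .$$

Now use $\lambda_1\le\sigma_1e^\Lambda$ and $P(\boldsymbol\Sigma)\ge(5n\sigma_1)^{-k}$. □

## 3. Optimality of the reference priors.

3.1. *A deterministic inequality.* For $y\in\mathbb R^r$ with distinct coordinates and $\alpha\in[0,\infty)^r$, define

$$D_\alpha(v)=-\frac12\sum_i\alpha_i(e^{v_i}-1)+\log\frac{J(y+v)}{J(y)},\qquad T(\alpha,y)=\log^+\int_{[-1,1]^r}e^{D_\alpha(v)}\,dv .$$

The next lemma says that all vectors $\alpha$ with a moderate value of $T(\alpha,y)$ lie close together. We will apply it to both $\hat\alpha$ and $\alpha^*$.

LEMMA 3.1. *Let $0<\eta\le1/4$. There is a vector $\tilde\alpha$, depending only on $y$, $N$ and $\eta$, such that every $\alpha\in[0,\infty)^r$ satisfies*

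$$\|\alpha-\tilde\alpha\|^2\le CK\big(N+K+\eta^{-2}\sqrt{K\log2r}\,\big),$$

*where $K=T(\alpha,y)+r\log(r/\eta)+Nr\eta^2$.*

The proof is in the Appendix. The vector $\tilde\alpha$ constructed there smooths Stein's coefficients $N+\sum_{j\ne i}(\lambda_i+\lambda_j)/(\lambda_i-\lambda_j)$ at bandwidth $\eta$. This helps to explain the similarity observed in [24].

3.2. *An oracle inequality for invariant priors.*

THEOREM 3.2. *Let $\Pi$ be an orthogonally invariant prior for which $\hat{\boldsymbol\Omega}$ exists, with cost at most $K_0$ at the true $\boldsymbol\Sigma$. Then*

$$\big(E\|\hat\alpha-\alpha^*\|^4\big)^{1/2}\le C\big[K_0(N+K_0)+Nr\sqrt{K_0\log N}\,\big].$$

PROOF. For a positive-definite $\boldsymbol\Omega'$, let $\alpha(\boldsymbol\Omega')$ have coordinates $\lambda_i\mathbf u_i^t\boldsymbol\Omega'\mathbf u_i$. If $\boldsymbol\Omega'$ is drawn from the posterior under any invariant prior $\Pi'$, then (6) gives

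$$E^{\Pi'}\big[e^{D_{\alpha(\boldsymbol\Omega')}(v)}\mid\mathbf Y\big]=\frac{q_{\Pi'}(y+v)}{q_{\Pi'}(y)}.\tag{9}$$

The joint law of $(y,\alpha^*)$ depends only on the eigenvalues of $\boldsymbol\Sigma$. We may therefore draw the true $\boldsymbol\Sigma$ uniformly from its conjugates, and apply (9) with that distribution as prior. This yields

$$E\int_{[-1,1]^r}e^{D_{\alpha^*}(v)}\,dv=\int_{[-1,1]^r}\int_{y_1>\dots>y_r}q_{\boldsymbol\Sigma}(y+v)\,dy\,dv\le2^rr!.$$

By Markov's inequality, $\|T(\alpha^*,y)\|_8\le Cr\log N$.

Next take $\Pi'=\Pi$. Since $D_\alpha$ is affine in $\alpha$, Jensen's inequality and (9) give $e^{D_{\hat\alpha}(v)}\le q_\Pi(y+v)/q_\Pi(y)$. Sorting $y+v$ leaves each coordinate within $1$ of the corresponding coordinate of $y$. Thus

$$\int_{[-1,1]^r}e^{D_{\hat\alpha}(v)}\,dv\le\frac{r!\,Q(y)}{P(\boldsymbol\Sigma)\,q_{\boldsymbol\Sigma}(y)}.$$

By (8) and Lemma 2.2(b), $\|T(\hat\alpha,y)\|_8\le CK_0$.

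Choose $\eta^2=\min\{1/16,K_0/(Nr)\}$. Then

$$r\log(r/\eta)+Nr\eta^2\le CK_0,\qquad \eta^{-2}\le16+Nr/K_0 .$$

For both $\hat\alpha$ and $\alpha^*$, the quantity $K$ in Lemma 3.1 therefore satisfies $\|K\|_8\le CK_0$. The vector $\tilde\alpha$ is the same for both, so the triangle inequality completes the proof. □

By Lemma 2.3, when $n\ge k$ the priors of Condition 1 and the Yang–Berger prior satisfy

$$\big(E\|\hat\alpha-\alpha^*\|^4\big)^{1/2}\le Cnk^{3/2}\log n.\tag{10}$$

Theorem 3.2 also applies to every invariant probability distribution, for which $Q\le1$. If such a prior gives mass $e^{-K_1}$ to the matrices whose ordered log-eigenvalues lie in the intervals $[s_j,s_j+1/n]$, its cost is at most $K_1+k/2+r\log N$.

3.3. *Uniform bounds on the regret.*

THEOREM 3.3. *Suppose that $\pi$ satisfies Condition 1.*

(a) *If $n\ge(1+\varepsilon)k$, then $\rho(\pi,\mathbf V)\le C_\varepsilon k^{3/2}\log m$ for every $\mathbf V\ge\mathbf 0$.*

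(b) *For all $m,k\ge2$ and every $\mathbf V\ge\mathbf 0$,*

$$\frac{\rho(\pi,\mathbf V)}{mk}\le\frac{C\mathcal L}{\min(m,k)^{1/4}}.$$

PROOF. Let $h=\hat\alpha-\alpha^*$. Since $\hat\omega_i$ and $\omega_i^*$ lie in $[0,1]$, Lemma 2.1 gives

$$\rho(\pi,\mathbf V)\le r+E\sum_i\min\{h_i^2/\lambda_i,\ |h_i|\}.$$

For (a), note that every $\lambda_i\ge c_\varepsilon n$ on $\mathcal A$. Hence

$$\rho(\pi,\mathbf V)\le k+\frac{E\|h\|^2}{c_\varepsilon n}+\big(k\,E\|h\|^2\,e^{-c_\varepsilon n}\big)^{1/2},$$

and (10) applies.

For (b), Theorem 3.2 with $K_0=Ck\mathcal L$ gives

$$E\|h\|^2\le C\mathcal L^2(N^2+N^{3/2}r)\le C\mathcal L^2N^2\sqrt r .$$

Thus $\rho(\pi,\mathbf V)\le r+(rE\|h\|^2)^{1/2}\le C\mathcal LNr^{3/4}$. Since $Nr=nk$, this is the assertion. □

3.4. *The optimal order on average.*

THEOREM 3.4. *If $\pi$ satisfies Condition 1, then for all $m,k\ge2$ and every $\mathbf V\ge\mathbf 0$,*

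$$\int_1^2\rho(\pi,t\mathbf V)\,dt\le Ck\mathcal L .$$

When $n\ge k$, Lemma 2.1 shows that only the logarithm could be removed.

PROOF. We compute the risks of the oracle and of the posterior mean as estimators of a fixed $\mathbf M$.

*The oracle.* Put $x_i=\sqrt{\lambda_i}$ and $J_0(x)=\prod_ix_i^{N-r}\prod_{i<j}(x_i^2-x_j^2)$. On the cone $x_1>\dots>x_r>0$, the density of $x$ is proportional to $J_0f$, where

$$f(x)=\iint\exp\big(-\tfrac12\|\operatorname{diag}(x)-\mathbf O_1\mathbf M\mathbf O_2\|_F^2\big)\,d\mathbf O_1\,d\mathbf O_2 .$$

Here $\operatorname{diag}(x)$ is $n\times k$ and the $\mathbf O_i$ are Haar orthogonal matrices. In these coordinates $t_i=\mathbf w_i^t\mathbf M\mathbf u_i$ is the $i$th diagonal entry of $\mathbf O_1\mathbf M\mathbf O_2$. Differentiating gives

$$E[t_i-x_i\mid x]=\partial_if/f,\qquad E[(t_i-x_i)^2\mid x]=1+\partial_i^2f/f .$$

Integrate by parts over the cone. There are no boundary terms, because $J_0$ vanishes where $x_i=x_{i+1}$ and $f$ is even in $x_r$. As $J_0$ is homogeneous of degree $nk-r$,

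$$E\sum_i(t_i-x_i)^2=r-E\sum_i(t_i-x_i)\,\partial_i\log J_0=nk-E\sum_it_i\,\partial_i\log J_0 .$$

The oracle's loss is $\|\mathbf G\|_F^2-\sum_i(t_i-x_i)^2$, and $\nabla_{\mathbf Y}x_i=\mathbf w_i\mathbf u_i^t$. Its risk is therefore

$$E\langle\mathbf M,\nabla_{\mathbf Y}\log J_0\rangle.\tag{11}$$

*The posterior mean.* Let $p_{\mathbf V}$ be the density of $\mathbf Y$ given $\mathbf V$, and let $p=\int p_{\mathbf V}\,d\pi$. The posterior mean of $\mathbf M$ is $\mathbf Y+\nabla\log p$. Both $\nabla p/p$ and $\Delta p/p$ grow at most polynomially. By Stein's identity $E\langle\mathbf G,\nabla\log p\rangle=E\Delta\log p$, the risk is

$$E\kappa(\mathbf Y)-E\langle\mathbf M,\nabla\log p\rangle,\qquad \kappa=\frac{\Delta p+\langle\mathbf Y,\nabla p\rangle+nk\,p}{p}.\tag{12}$$

Direct differentiation of the normal density shows that

$$\Delta p_{\mathbf V}+\langle\mathbf Y,\nabla p_{\mathbf V}\rangle+nk\,p_{\mathbf V}=-2\sum_jd_j\frac{\partial p_{\mathbf V}}{\partial d_j}.$$

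Integrate this by parts against (3). The boundary terms vanish by $a_1<1$ and (4). We find that $\kappa$ is the posterior mean of

$$2\sum_j\Big[1-a_1+(a_1-a_2)\frac{d_j}{1+d_j}\Big],$$

so $\kappa\le2k$.

*Integration over scale.* Put $\Phi=\log(pJ_0)$. Subtract (11) from (12), replace $\mathbf M$ by $\sqrt t\,\mathbf M$, and average over $\mathbf M$. This gives

$$\rho(\pi,t\mathbf V)\le2k-2t\,E\,\frac{d}{dt}\Phi(\sqrt t\,\mathbf M+\mathbf G).$$

The matrices at which $J_0$ vanishes form an algebraic set of codimension at least two, so the segment $\{\sqrt t\,\mathbf M+\mathbf G:1\le t\le2\}$ almost surely avoids it. The derivative is integrable, uniformly in $t$, because $J_0\nabla_x\log J_0$ is a polynomial. Dividing by $t$ and using Fubini's theorem,

$$\int_1^2\rho(\pi,t\mathbf V)\,\frac{dt}t\le2k+2\big(E_{\mathbf V}\Phi-E_{2\mathbf V}\Phi\big).\tag{13}$$

Up to an additive constant, $\Phi=\log q_\Pi(y)-\frac12\sum_iy_i$. By Lemma 2.2(a), the second term contributes at most $Cr\log N$ to (13). By (8) and Lemma 2.2(b),

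$$E_{2\mathbf V}\log q_\Pi(y)\ge\log P(\mathbf I+2\mathbf V)-Cr\log N.$$

For an upper bound, let $0\ge v_1\ge\dots\ge v_r\ge-1/N$. Passing from $y$ to $y+v$ widens all gaps and increases the integral in (6), so $q_\Pi(y+v)\ge e^{-r/2}q_\Pi(y)$. Integrating over these $v$ gives $q_\Pi(y)\le r!\,(\sqrt e\,N)^rQ(y)$. Hence, by Lemma 2.3,

$$E_{\mathbf V}\log q_\Pi(y)\le\log P(\mathbf I+\mathbf V)+Ck\mathcal L .$$

The two values of $\log P$ differ by at most $k\log2$. Substitution in (13) proves the theorem. □

3.5. *Estimation of a covariance matrix.* Now let the rows of $\mathbf Y$ be a sample from $N_k(\mathbf 0,\boldsymbol\Sigma)$, with $\boldsymbol\Sigma$ unrestricted. Under Stein's loss $\operatorname{tr}(\hat{\boldsymbol\Sigma}\boldsymbol\Omega)-\log|\hat{\boldsymbol\Sigma}\boldsymbol\Omega|-k$, the Bayes estimator for the Yang–Berger prior is $\hat{\boldsymbol\Sigma}=\hat{\boldsymbol\Omega}^{-1}$. Let $\mathcal E$ be its excess loss over the best matrix with eigenvectors $\mathbf u_1,\dots,\mathbf u_k$, chosen with knowledge of $\boldsymbol\Sigma$.

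THEOREM 3.5. *If $n\ge(1+\varepsilon)k$ and $n\ge k+32$, then*

$$\frac{E\,\mathcal E}{k}\le C_\varepsilon\,\frac{\sigma_1}{\sigma_k}\,\frac{\sqrt k\,\log n}{n}.$$

*If the eigenvalue of $\hat{\boldsymbol\Sigma}$ along each $\mathbf u_i$ is capped at $4\lambda_i/(\sqrt n-\sqrt k)^2$, the bound holds without the factor $\sigma_1/\sigma_k$.*

PROOF. The optimal eigenvalues are $1/\omega_i^*$. With $h=\hat\alpha-\alpha^*$, the inequality $\log z\ge1-1/z$ gives

$$\mathcal E=\sum_i\Big(\frac{\alpha_i^*}{\hat\alpha_i}-1-\log\frac{\alpha_i^*}{\hat\alpha_i}\Big)\le\sum_i\frac{h_i^2}{\alpha_i^*\hat\alpha_i}.$$

Since $\mathbf w_i$ lies in the column space of $\mathbf Z$, we have $\alpha_i^*=\mathbf w_i^t\mathbf Z\mathbf Z^t\mathbf w_i\ge z_-$. Given the eigenvector matrix $\mathbf H$, the eigenvalues of $\boldsymbol\Omega$ have gamma posteriors with means $n/(\mathbf{HSH}^t)_{jj}\ge n/\lambda_1$. Hence $\hat\alpha_i\ge n\lambda_k/\lambda_1$, and

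$$\mathcal E\le\frac{\sigma_1}{\sigma_k}\,\frac{z_+}{nz_-^2}\,\|h\|^2 .$$

By (7), $\|z_+\|_4\le Cn$. The trace bound used in Lemma 2.2 gives $Ez_-^{-16}\le Ck^{16}$, and splitting according to $\mathcal A$ then gives $\|1/z_-\|_8\le C_\varepsilon/n$. The first assertion follows from Hölder's inequality and (10).

Capping replaces $\hat\alpha_i$ by $\max(\hat\alpha_i,z_0)$. This does not increase $|h_i|$ on $\mathcal A$, and increases it by at most $n$ elsewhere. The excess loss is then at most $2(\|h\|^2+kn^2\,1_{\mathcal A^c})/(z_0z_-)$, and the same estimates apply. □

## 4. Suboptimality of priors that separate the eigenvalues.

4.1. *A preliminary lemma.* We use concentration of Haar measure ([19], Chapter 5). If $F$ is $b$-Lipschitz on $SO(k)$ in the Frobenius norm, with $k\ge3$, then

$$\log Ee^{t(F-EF)}\le Ct^2b^2/k\qquad\text{for all real }t.\tag{14}$$

LEMMA 4.1. *Let $\mathbf A$ and $\mathbf B$ be symmetric $k\times k$ matrices of trace zero. Put $U(\mathbf H)=\operatorname{tr}(\mathbf H^t\mathbf{AHB})$, let $\nu$ be the probability measure proportional to $e^{U}d\mathbf H$, and let $\tau=E_\nu U$. Then $\tau\ge0$. If, for some $\delta>0$,*

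$$\|\mathbf A\|\le1,\qquad\|\mathbf B\|\le k/\delta,\qquad\|\mathbf A\|_F^2\ge\delta k,\qquad\|\mathbf B\|_F^2\ge\delta k^3,$$

*then $\tau\ge c_\delta k^2$ for all $k\ge k_\delta$.*

PROOF. We may take $\mathbf A$ and $\mathbf B=\operatorname{diag}(b_i)$ diagonal, and restrict $\mathbf H$ to $SO(k)$. Since $U$ has Haar mean zero, the relative entropy of $\nu$ with respect to Haar measure satisfies

$$0\le\tau-\log\int e^U d\mathbf H\le\tau .$$

Let $\mathbf R=\mathbf H^t\mathbf{AH}$ and $F=\|\mathbf{RB}-\mathbf{BR}\|_F$. Along a rotation in the $(i,j)$ coordinate plane,

$$(U')^2=4(b_i-b_j)^2R_{ij}^2,\qquad U''=-2(b_i-b_j)(R_{ii}-R_{jj}).$$

Invariance of Haar measure gives $E_\nu[U''+(U')^2]=0$. Summing over $i<j$ yields

$$E_\nu F^2=k\tau.\tag{15}$$

Under Haar measure, $\mathbf R$ is isotropic in the space of symmetric matrices of trace zero. Thus $ER_{12}^2=\|\mathbf A\|_F^2/((k-1)(k+2))$, and

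$$EF^2=2k\|\mathbf B\|_F^2\,ER_{12}^2\ge\delta^2k^3 .$$

The function $F$ is $(4k/\delta)$-Lipschitz. By (14) its variance is at most $C_\delta k$, so $EF\ge\delta k^{3/2}/2$ for large $k$.

The variational formula for relative entropy and (14) give $t(EF-E_\nu F)\le\tau+C_\delta t^2k$ for all $t>0$. Optimizing over $t$ and using (15), we obtain $EF\le C_\delta\sqrt{k\tau}$. The result follows. □

4.2. *The lower bound.* We allow an arbitrary factor for the individual eigenvalues, which may depend on $m$ and $k$.

CONDITION 2. The prior is $\pi(\mathbf H,\mathbf D)\propto\prod_{i<j}|d_i-d_j|^l\prod_jf(d_j)$, with $0<l\le1$. The function $f(d)(1+d)^{l(k-1)-n/2}$ is proportional to a probability density $g$ on $(0,\infty)$, and $g\ge e^{-Bk}$ on $[1,2]$.

THEOREM 4.2. *Fix $l\in(0,1]$, $B>0$, $\varepsilon>0$ and $v\ge0$. There are $c>0$ and $k_0$ such that, if $k\ge k_0$, $(1+\varepsilon)k\le n\le k/\varepsilon$ and $\pi$ satisfies Condition 2, then*

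$$\rho(\pi,v\mathbf I)\ge c\,mk .$$

PROOF. Constants in this proof may depend on $l,B,\varepsilon,v$. A superscript $\circ$ denotes the trace-zero part of a matrix. With probability tending to one,

$$ck\le\lambda_k\le\lambda_1\le Ck,\qquad\|\mathbf S^\circ\|_F^2\ge ck^3.\tag{16}$$

The first statement follows from (7). For the second, split $\mathbf Y$ into blocks $\mathbf Y_1,\mathbf Y_2$ of $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ columns, and let $\mathbf P_1$ project onto the column space of $\mathbf Y_1$. Then

$$\|\mathbf S^\circ\|_F^2\ge\|\mathbf Y_1^t\mathbf Y_2\|_F^2\ge\lambda_k\|\mathbf P_1\mathbf Y_2\|_F^2,$$

and the last squared norm is distributed as $(1+v)\chi^2_{\lfloor k/2\rfloor\lceil k/2\rceil}$.

Fix data satisfying (16). With $\omega_j=1/(1+d_j)$, the posterior density of $(\mathbf H,\mathbf D)$ is proportional to

$$e^{-\operatorname{tr}(\boldsymbol\Omega\mathbf S)/2}\prod_{i<j}|\omega_i-\omega_j|^l\prod_jg(d_j).\tag{17}$$

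We first show that the posterior keeps the $\omega_j$ dispersed. On the box $1+(j-1)/k\le d_j\le1+(j-\frac12)/k$, we have $|\omega_i-\omega_j|\ge|i-j|/(18k)$. Since $\sum_{i<j}\log(k/|i-j|)\le k^2$ and $\operatorname{tr}\mathbf S\le Ck^2$, the total integral of (17) is at least $e^{-Ck^2}$.

On the set where $\|\boldsymbol\Omega^\circ\|_F^2\le\delta k$, the average of $(\omega_i-\omega_j)^2$ over pairs is at most $4\delta$. By the arithmetic–geometric mean inequality, the integral of (17) over this set is at most $(4\delta)^{lk(k-1)/4}$. For a sufficiently small constant $\delta$, the posterior probability that $\|\boldsymbol\Omega^\circ\|_F^2>\delta k$ is therefore at least $1/2$.

Given $\mathbf D$, the posterior of $\mathbf H$ is the measure $\nu$ of Lemma 4.1, with $\mathbf A=-\frac12\operatorname{diag}(\omega_j)^\circ$ and $\mathbf B=\mathbf S^\circ$. The two conclusions of that lemma together give $-\operatorname{tr}(\hat{\boldsymbol\Omega}\mathbf S^\circ)\ge ck^2$.

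For the true $\mathbf V=v\mathbf I$, all the $\omega_i^*$ equal $1/(1+v)$. Writing $\bar\lambda=\operatorname{tr}\mathbf S/k$, we get

$$ck^2\le\Big|\sum_i(\hat\omega_i-\omega_i^*)(\lambda_i-\bar\lambda)\Big|\le\Big(\sum_i\lambda_i(\hat\omega_i-\omega_i^*)^2\Big)^{1/2}\Big(\sum_i\frac{(\lambda_i-\bar\lambda)^2}{\lambda_i}\Big)^{1/2}.$$

By (16), the last factor is at most $Ck$. Thus $\sum_i\lambda_i(\hat\omega_i-\omega_i^*)^2\ge ck^2$ with probability tending to one, and Lemma 2.1 completes the proof. □

4.3. *Consequences for the common priors.* Suppose that $(1+\varepsilon)k\le n\le k/\varepsilon$. Consider (3) with fixed $l>0$, $0\le a_1\le1-1/(2k)$ and $|a_2|=O(k)$, and suppose that the left side of (4) is at least $1/k$. The normalizing integral for $g$ is then a beta integral of size at most $Ck$, so Condition 2 holds with a fixed $B$.

For the constant prior and the hierarchical Jeffreys prior, the left side of (4) is a multiple of $1/2$. Theorem 4.2 therefore applies to them whenever their posteriors are proper. At $\mathbf V=v\mathbf I$ their risk exceeds that of either hierarchical reference prior by a fixed amount per coordinate, for all large $k$. By Theorem 3.3, there is no $\mathbf V$ at which any orthogonally invariant hyperprior improves on a hierarchical reference prior by more than $O(k^{-1/2}\log k)$ per coordinate.

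## APPENDIX

PROOF OF LEMMA 3.1. Fix a smooth even probability density $\varphi\le1$ supported in $[-1,1]$, with characteristic function $\chi$. Let $\xi_1,\xi_2,\dots$ be independent with density $\eta^{-1}\varphi(\cdot/\eta)$, and put $\zeta=\xi_1-\xi_2$. Define

$$\mu=Ee^{\xi_1}\in[1,1+\eta^2],\qquad\ell_\eta(u)=E\,\ell(u+\zeta),\qquad g_\eta(u)=E\log|u+\zeta|.$$

Write $y_{ij}=y_i-y_j$ and $v_{ij}=v_i-v_j$, and set

$$b_i=N+2\sum_{j\ne i}\ell_\eta'(y_{ij}),\qquad\tilde\alpha=b/\mu .$$

The function $\ell(u)-\log|u|$ is the cumulant generating function of the uniform distribution on $[-\frac12,\frac12]$. It is therefore convex, with derivative bounded by $\frac12$. The same holds for $\ell_\eta-g_\eta$.

If $\max_i|v_i|\le\frac12$, Jensen's inequality gives $ED_\alpha(v+\xi)\le T(\alpha,y)+r\log(1/\eta)\le K$. Written out, this is

$$-\frac12\sum_i\alpha_i(\mu e^{v_i}-1)+\frac N2\sum_iv_i+\sum_{i<j}\big[\ell_\eta(y_{ij}+v_{ij})-\ell_\eta(y_{ij})\big]+\Gamma\le K,\tag{18}$$

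where $\Gamma=\sum_{i<j}[\ell_\eta(y_{ij})-\ell(y_{ij})]$.

*Step 1. A lower bound for $\Gamma$.* By convexity, $\ell_\eta(u)-\ell(u)\ge g_\eta(u)-\log|u|$. Let $\delta=\eta/r$ and

$$\psi(u)=\tfrac12\log(u^2+\delta^2)=\log\delta+\int_0^\infty e^{-\delta t}(1-\cos tu)\,\frac{dt}t .$$

The function $\psi(u)-\log|u|$ is nonnegative and has integral $\pi\delta$. The density of $\zeta$ is at most $1/\eta$. Hence

$$g_\eta(u)-\log|u|\ge E\psi(u+\zeta)-\psi(u)-\frac\pi r=\int_0^\infty e^{-t/r}\cos(tu/\eta)\,(1-\chi(t)^2)\,\frac{dt}t-\frac\pi r .$$

Put $W(t)=\sum_je^{\mathrm ity_j/\eta}$. Summing over ordered pairs gives

$$2\Gamma\ge\int_0^\infty e^{-t/r}\big(|W(t)|^2-r\big)(1-\chi(t)^2)\,\frac{dt}t-\pi r .$$

We have $0\le1-\chi(t)^2\le\min(1,t^2)$ for all $t$, and $1-\chi(t)^2\ge ct^2$ on $[0,1]$. Since $r\log2r\le K$,

$$\Gamma\ge c\,\mathcal I-CK,\qquad\text{where }\mathcal I=\int_0^1t\,|W(t)|^2\,dt.\tag{19}$$

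*Step 2. The $y_j$ cannot cluster tightly.* Take every $v_i=-\frac12$ in (18). Since $1-\mu e^{-1/2}>\frac13$, inequality (19) gives $\sum_i\alpha_i\le C(K+Nr)$. Consequently

$$(\mu-1)\sum_i\alpha_i\le CK.\tag{20}$$

Taking $v=0$ in (18) now gives $\Gamma\le CK$, and so $\mathcal I\le CK$.

The Fejér kernel $\int_0^1(1-t)\cos(ts)\,dt=(1-\cos s)/s^2$ is nonnegative, and exceeds $\frac13$ for $|s|\le1$. Thus, for every real $u$,

$$\#\{j:|y_j-u|\le\eta\}\le3\int_0^1|W(t)|\,dt\le3+3\sqrt{\mathcal I\log r}\le C\sqrt{K\log2r}.$$

The middle inequality uses $|W|\le r$ on $[0,1/r]$ and the Cauchy–Schwarz inequality on $[1/r,1]$. Define

$$w(u)=\eta^{-2}(1+|u|/\eta)^{-3/2},\qquad R=N+\eta^{-2}\sqrt{K\log2r}.$$

Summing over intervals of length $\eta$ yields

$$\max_i\sum_jw(y_{ij})\le CR.\tag{21}$$

*Step 3. Bounds for the smoothed kernel.* For all real $u$ and $s$,

$$|\ell_\eta'(u)|\le C+Cw(u),\qquad \ell_\eta(u+s)-\ell_\eta(u)-s\,\ell_\eta'(u)\ge-Cs^2w(u).\tag{22}$$

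It suffices to prove these for $g_\eta$. We have $g_\eta(u)=\log\eta+g_1(u/\eta)$, and $g_1$ is smooth. Differentiation under the expectation for $|u|\ge4$ shows that, with $U=1+|u|$,

$$|g_1(u)-\log U|\le C,\qquad|g_1'(u)|\le C/U,\qquad|g_1''(u)|\le C/U^2$$

for all $u$. Hence $|g_\eta'(u)|\le C/(\eta+|u|)\le C+C/(\eta+|u|)^2$, which gives the first bound.

For the second, rescale to $\eta=1$. If $|s|\le U/2$, Taylor's theorem bounds the remainder below by $-Cs^2/U^2$. If $|s|>U/2$, the remainder is at least

$$-C-\log U-C|s|/U\ge-Cs^2U^{-3/2}.$$

This proves (22).

*Step 4. Conclusion.* Let $h=b-\mu\alpha$. By (21) and (22), $|b_i|\le CR$, so $\mu\alpha_i\le CR+|h_i|$. Insert (19)–(22) in (18), using $e^{v_i}-1\le v_i+v_i^2$, $\;v_{ij}^2\le2v_i^2+2v_j^2$ and the oddness of $\ell_\eta'$. For an absolute constant $C_1\ge1$, the result is

$$\sum_ih_iv_i\le CK+C_1\sum_i(R+|h_i|)\,v_i^2\qquad\text{whenever }\max_i|v_i|\le\tfrac12 .$$

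The choice $v_i=h_i/[2C_1(R+|h_i|)]$ is allowed, and gives

$$\sum_i\frac{h_i^2}{R+|h_i|}\le CK .$$

It follows first that $\max_i|h_i|\le C(R+K)$, and then that $\|h\|^2\le CK(R+K)$. Since $\|\alpha-\tilde\alpha\|=\|h\|/\mu\le\|h\|$, the lemma is proved. □
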